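\documentclass{amsart}
\usepackage{amssymb}

\title{On Products of Conjugacy Classes in Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{t}}
\def\m{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\begin{abstract}
For any complex reductive group, we show that the identity lies in a product of closures of conjugacy classes exactly when zero lies in the sum of the closures of their logarithms, provided that the eigenvalues generate a torsion-free group. Both conditions are equivalent to an interpolation problem for polynomials in one variable, which for semisimple classes involves only the Weyl group.
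\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\g$. The {\em Deligne--Simpson problem} \cite{simpm,kosdsp} asks for which conjugacy classes $C_1,\ldots,C_n$ there are elements $g_k\in C_k$ with product $1$; its {\em additive version} asks the same about adjoint orbits $O_k$ and the sum $0$. We consider these problems in the form
\[1\in\overline{C}_1\cdots\overline{C}_n\,,\qquad\qquad 0\in\overline{O}_1+\ldots+\overline{O}_n\,,\]
in which solutions are not required to be irreducible, and the closures are superfluous for semisimple classes. For $GL_N$, Crawley-Boevey \cite{cbmpc,cbipb} solved each of them in terms of the roots of a star-shaped quiver, and the two answers turn out to be parallel. No such description is available for a general group. The results known to us for arbitrary $G$ either involve an irregular singular point \cite{jaydsp} or assume that the eigenvalues are generic \cite{knwgcp}. Genericity is a severe restriction: in types $D$ and $E$ it forces one of the classes to be regular semisimple.

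In this paper, we prove that the two problems are equivalent for every $G$ and for arbitrary unipotent parts, whenever the eigenvalues generate a torsion-free group. No regularity or genericity is assumed. We also show that the answer depends on the eigenvalues only through their multiplicative relations, and we give a criterion in terms of polynomial interpolation. For semisimple classes, this criterion shows that Langlands dual groups have the same answer, and it becomes a condition on the roots of a quiver in types $B$ and $C$. The proof passes from a local system to a Higgs bundle, as in \cite{simpm}, and then makes the underlying bundle trivial by a modification at one auxiliary point. We do not treat eigenvalues that generate nontrivial roots of unity, for which the equivalence can fail, nor do we decide when irreducible solutions exist.

\section{Background on Conjugacy Classes}

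This section fixes the notation and states the known results on which the proof relies.

\subsection{Reductive groups}

Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup. We write $\h$ for the Lie algebra of $T$, $X^*$ and $X_*$ for its character and cocharacter lattices, and $W$ for the Weyl group. Let $p_1,\ldots,p_r$ be homogeneous generators of the polynomial ring $\C[\g]^G\simeq\C[\h]^W$, of degrees $d_1,\ldots,d_r$, and let
\[\chi=\chi_G:=(p_1,\ldots,p_r)\::\:\g\rightarrow\C^r\,.\]
The restriction of $\chi$ to $\h$ is the finite quotient map by $W$. By Kostant \cite{koslgr}, $\chi$ has a polynomial section, the {\em Kostant section}.

\subsection{Neat classes and their logarithms}\label{neat}

Fix $n\ge 2$. A {\em type} consists of the following data:
\begin{itemize}
\item a free abelian group $\Gamma$ of finite rank;
\item homomorphisms $\sigma_k:X^*\rightarrow\Gamma$, for $k=1,\ldots,n$;
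\item nilpotent elements $N_k\in\m_k$, where $\m_k$ is the Lie algebra of the Levi subgroup $M_k\supset T$ whose roots are those in the kernel of $\sigma_k$.
\end{itemize}
Given injective homomorphisms $\varphi:\Gamma\rightarrow\C^\times$ and $f:\Gamma\rightarrow\C$, we set
\[s_k^\varphi:=\varphi\circ\sigma_k\in T\,,\qquad\qquad\lambda_k^f:=f\circ\sigma_k\in\h\,.\]
Both elements have centralizer $M_k$. Let $C_k^\varphi$ be the conjugacy class of $s_k^\varphi\exp(N_k)$, and let $O_k^f$ be the adjoint orbit of $\lambda_k^f+N_k$. Their closures consist of the conjugates of the elements $s_k^\varphi\exp(N')$ and $\lambda_k^f+N'$, respectively, where $N'$ ranges over the closure of the $M_k$-orbit of $N_k$. We will compare the two conditions below.

\vspace{2mm}
{\bf (M$_\varphi$)} $1\in\overline{C_1^\varphi}\cdots\overline{C_n^\varphi}$.

\vspace{2mm}
{\bf (A$_f$)} $0\in\overline{O_1^f}+\ldots+\overline{O_n^f}$.
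\vspace{2mm}

The order of the factors in (M$_\varphi$) is irrelevant, since they are stable under conjugation. Nilpotent orbits are stable under scaling, so (A$_f$) is equivalent to (A$_{cf}$) for all $c\in\C^\times$. As $\Gamma$ is free, every $\varphi$ has a {\em logarithm}, that is, a homomorphism $\ell:\Gamma\rightarrow\C$ with $\varphi=\exp(2\pi i\ell)$. It is injective, and $\ell(\Gamma)\cap\Z=\{0\}$.

\begin{remark}
Let $C_1,\ldots,C_n$ be classes with semisimple parts $s_k\in T$. We call them {\em neat} if the {\em eigenvalues} $\mu(s_k)$, for $\mu\in X^*$ and all $k$, generate a torsion-free subgroup of $\C^\times$. Taking this subgroup as $\Gamma$, we see that the neat tuples are precisely the tuples $(C_k^\varphi)$. For instance, classes with positive real eigenvalues are neat.
\end{remark}

\subsection{Loop groups}

Let $\cO:=\C[[t]]$ and $F:=\C((t))$. Let $I\subset G(\cO)$ and $I^-\subset G(\C[t^{-1}])$ be the preimages of $B$ and of its opposite under evaluation at $t=0$ and $t=\infty$, respectively. We put $K:=\C(z)$, and denote by $\cO_p\subset F_p$ the completed local ring of $\PP^1$ at $p$ and its field of fractions. The following facts are standard.

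\begin{enumerate}
\item[(L1)] (Iwasawa decomposition) $G(F)=G(\cO)P(F)$ for every parabolic subgroup $P\subset G$.
\item[(L2)] Two semisimple elements of $\g(F)$ with the same image under $\chi$ are conjugate under $G(F)$. Indeed, they are conjugate over $\overline{F}$, their centralizers are connected, and torsors under connected linear groups over $F$ are trivial by Steinberg's theorem \cite{sterse}.
\item[(L3)] (Birkhoff decomposition, e.g., see \cite{kumkmg}) $G(F)$ is the union of the sets $G(\C[t^{-1}])\,t^{-\eta}I$ for $\eta\in X_*$. Moreover, for each $\eta$ we have
\[I=(I\cap t^\eta I^-t^{-\eta})\,(I\cap t^\eta It^{-\eta})\,.\]
\item[(L4)] Every $G$-bundle on the affine line is trivial. In other words, if $q\in\PP^1$, and if the elements $g_p\in G(F_p)$ for $p\ne q$ lie in $G(\cO_p)$ with finitely many exceptions, then there is $h\in G(K)$ such that $hg_p\in G(\cO_p)$ for all $p\ne q$.
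\end{enumerate}

\subsection{Simpson's correspondence}

Fix distinct points $z_1,\ldots,z_n\in\C$, and let $D$ be the set of these points. We use the terminology of \cite{simhbn}.

A {\em filtered local system} on $\PP^1\setminus D$ carries, near each $z_k$, a filtration indexed by real {\em weights} and preserved by the local monodromy. Its {\em degree} is the sum of all the weights, counted with multiplicity. A {\em filtered regular Higgs bundle} is an algebraic vector bundle $E$ on $\PP^1\setminus D$ with an $\mathrm{End}(E)$-valued $1$-form $\theta$, together with a decreasing, left continuous family of extensions $E_\alpha$, $\alpha\in\R$, across each $z_k$. One requires that $E_{\alpha+1}=(z-z_k)E_\alpha$, and that $\theta$ has at most a simple pole on each $E_\alpha$. The {\em residue} of either object at $z_k$ is its associated graded space, with the action of the monodromy or of $\mathrm{res}\,\theta$; in the Higgs case, the weights $\alpha$ are taken modulo $\Z$.

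\begin{theorem}\cite{simhbn}\label{simpson}
The category of direct sums of stable filtered local systems of degree zero is equivalent to the category of direct sums of stable filtered regular Higgs bundles of degree zero. The equivalence is compatible with tensor products and duals. At each $z_k$, the part of the Higgs residue with weight $\alpha$ and generalized eigenvalue $b+ci$, for $b,c\in\R$, corresponds to the part of the residue of the local system with
\[\mbox{weight }\;-2b\qquad\mbox{and generalized eigenvalue }\;\exp(-2\pi i\alpha+4\pi c)\,.\]
Corresponding parts have Jordan blocks of the same sizes.
\end{theorem}

\section{The Interpolation Problem}

In this section, we show that the additive problem can be tested on invariant polynomials alone. Let $c_k:=\prod_{j\ne k}(z_k-z_j)$. For arbitrary adjoint orbits $O_1,\ldots,O_n$, consider the following condition.

\vspace{2mm}
{\bf (S)} There is $a=(a_1,\ldots,a_r)\in\C[z]^r$ with $\deg a_j\le d_j(n-2)$, and there are $X_k\in\g(\cO_{z_k})$, such that
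\[\chi(X_k)=a\qquad\mbox{and}\qquad X_k(z_k)\in c_k\overline{O}_k\,,\qquad\mbox{for $k=1,\ldots,n$}\,.\]

Each orbit thus imposes a separate condition on the Taylor expansion of $a$ at one point. We write (S$_f$) for this condition when $O_k=O_k^f$. In type $A$, the tuple $a$ is the equation of a spectral curve, and such curves were applied to the Deligne--Simpson problem in \cite{bddfhs,lalrsc}.

We need two local statements. The first one allows us to work with semisimple elements only.

\begin{lemma}\label{semis}
Let $X\in\g(\cO)$, and let $Y\in\g(F)$ be semisimple with $\chi(Y)=\chi(X)$. Then $Y$ is conjugate under $G(F)$ to an element $X'\in\g(\cO)$ such that $X'(0)$ lies in the closure of the orbit of $X(0)$.
\end{lemma}

\begin{proof}
Let $X=X_s+X_n$ be the Jordan decomposition in $\g(F)$. By (L2), we may assume that $Y=X_s$. The Jacobson--Morozov theorem, applied in the centralizer of $X_s$, gives a cocharacter $\mu$ defined over $F$ with $\Ad(\mu(c))X=X_s+c^2X_n$. It is conjugate under $G(F)$ to some $\mu_0\in X_*$. Let $P=UL$ be the parabolic subgroup of $G$ on whose Lie algebra $\mu_0$ has nonnegative weights, where $L$ is the centralizer of $\mu_0$ and $U$ is the unipotent radical. By (L1), we can write $\mu=(gu)\mu_0(gu)^{-1}$ with $g\in G(\cO)$ and $u\in U(F)$.

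The limit of $\Ad(\mu(c))X$ as $c\rightarrow 0$ exists, so $Z:=\Ad(g^{-1})X$ lies in $\mathrm{Lie}(P)(\cO)$. Let $X'$ be its projection to $\mathrm{Lie}(L)(\cO)$. This is also the projection of $\Ad(u^{-1})Z$, whence $X_s=\Ad(gu)X'$. Finally, $X'(0)$ is the limit of $\Ad(\mu_0(c))Z(0)$, and $Z(0)$ is conjugate to $X(0)$.
\end{proof}

The second statement is a form, for a general group, of the permutation lemma used by Bolibrukh in the Riemann--Hilbert problem (cf. \cite{aabrhp}).

\begin{lemma}\label{perm}
For every $g\in G(F)$, there is $\eta\in X_*$ such that $gt^\eta\in G(\C[t^{-1}])\,G(\cO)$.
\end{lemma}

\begin{proof}
By (L3), we have $g=ht^{-\eta}b_1b_2$ for some $\eta\in X_*$, $h\in G(\C[t^{-1}])$, $b_1\in t^\eta I^-t^{-\eta}$, and $b_2\in t^\eta It^{-\eta}$. Hence $gt^\eta=h\,(t^{-\eta}b_1t^\eta)(t^{-\eta}b_2t^\eta)$ lies in $hI^-I$.
\end{proof}

The proof below modifies a Higgs bundle at one point by an element that centralizes the Higgs field. Such modifications are the familiar symmetries of Hitchin fibers \cite{ngofhe}; for their relation to polynomial matrices in type $A$, see \cite{beajcs}.

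\begin{proposition}\label{addspec}
For arbitrary adjoint orbits, we have $0\in\overline{O}_1+\ldots+\overline{O}_n$ if and only if {\rm (S)} holds.
\end{proposition}

\begin{proof}
The partial fraction expansion
\begin{equation}\label{parfrac}
\frac{\Theta(z)}{(z-z_1)\cdots(z-z_n)}=\sum_{k=1}^n\frac{A_k}{z-z_k}\,,\qquad\Theta(z_k)=c_kA_k\,,
\end{equation}
identifies the tuples $(A_k)$ with sum zero with the polynomials $\Theta\in\g[z]$ of degree at most $n-2$. Given a solution of the additive problem, we obtain (S) by taking $a:=\chi(\Theta)$ and $X_k:=\Theta$.

Conversely, assume (S). For each $p\in\PP^1$, define a $G(\cO_p)$-stable subset of $\g(F_p)$ by
\[\Lambda_p:=\left\{\begin{array}{ll}
\{X\in\g(\cO_p)\::\:X(z_k)\in c_k\overline{O}_k\}&\mbox{if $p=z_k$}\,,\\[0.03in]
z^{n-2}\,\g(\cO_p)&\mbox{if $p=\infty$}\,,\\[0.03in]
\g(\cO_p)&\mbox{otherwise}\,.\end{array}\right.\]
By (\ref{parfrac}), it suffices to find an element of $\g(K)$ which lies in every $\Lambda_p$.

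Let $\Theta\in\g(K)$ be the semisimple part of the value of the Kostant section at $a$, so that $\chi(\Theta)=a$. We claim that for every $p$ there is $g_p\in G(F_p)$ with
\begin{equation}\label{adapted}
\Ad(g_p^{-1})\Theta\in\Lambda_p\,.
\end{equation}
For $p=z_k$, this follows from Lemma \ref{semis} with $X=X_k$. At any other finite point, we take $X$ to be the value of the Kostant section at $a$. At $\infty$, we argue in the same way with $z^{2-n}\Theta$, whose invariants lie in $\cO_\infty$ by the degree bounds. For all but finitely many $p$, we can and do take $g_p=1$.

Since $\Theta$ is semisimple, there is a finite extension $K'$ of $K$ such that $\Theta=\Ad(g)x$ with $g\in G(K')$ and $x\in\h(K')$. Choose a point $q\in\C\setminus D$ over which $K'$ is unramified, and an embedding $K'\hookrightarrow F_q$ over $K$. We have $x\in\h(\cO_q)$, because $\chi(x)=a$ is regular at $q$ and $\chi|_\h$ is finite. Put $t:=z-q$. As $T$ centralizes $x$, condition (\ref{adapted}) at $q$ holds with $g_q=gt^\eta$ for {\em every} $\eta\in X_*$.

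By (L4), there is $h\in G(K)$ with $hg_p\in G(\cO_p)$ for all $p\ne q$. By Lemma \ref{perm}, we can choose $\eta$ such that $hgt^\eta\in b\,G(\cO_q)$ for some $b\in G(\C[t^{-1}])$. The element $b$ belongs to $G(K)$, and to $G(\cO_p)$ for all $p\ne q$. With $g_q:=gt^\eta$, we therefore have $b^{-1}hg_p\in G(\cO_p)$ for all $p\in\PP^1$. By (\ref{adapted}), the element $\Ad(b^{-1}h)\Theta$ of $\g(K)$ lies in every $\Lambda_p$.
\end{proof}

\section{The Equivalence of the Multiplicative and Additive Problems}

From now on, we fix a type as in Section \ref{neat}. The letters $\varphi$ and $f$ always denote injective homomorphisms. One of the implications we need is classical.

\begin{proposition}\label{fuchs}
If $\ell$ is a logarithm of $\varphi$, then {\rm (A$_\ell$)} implies {\rm (M$_\varphi$)}.
\end{proposition}

\begin{proof}
Let $A_k\in\overline{O_k^\ell}$ have sum zero. The Fuchsian system
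\[\frac{dY}{dz}\,Y^{-1}=\sum_{k=1}^n\frac{A_k}{z-z_k}\]
for a $G$-valued function $Y$ is nonsingular at $\infty$. Hence its monodromies along suitable loops around the points $z_k$ have product $1$. The eigenvalues of $\ad A_k$ lie in $\ell(\Gamma)$, so none of them is a nonzero integer. Near $z_k$, the system is therefore holomorphically gauge equivalent to the one with right side $A_k/(z-z_k)$. Its local monodromy is thus conjugate to $\exp(2\pi iA_k)$, which lies in $\overline{C_k^\varphi}$.
\end{proof}

Theorem \ref{simpson} concerns vector bundles. The following lemma lets us recover adjoint orbits from it.

\begin{lemma}\label{jordan}
Two elements of $\g$ with the same Jordan form in every finite-dimensional representation of $G$ are conjugate.
\end{lemma}

\begin{proof}
Let $\lambda+N$ and $\lambda'+N'$ be their Jordan decompositions. Complete $N$ and $N'$ to $\mathfrak{sl}_2$-triples in the centralizers of $\lambda$ and $\lambda'$, with neutral elements $H$ and $H'$ (taken to be zero if the nilpotent element is zero). After conjugation, we may assume that $\lambda,H,\lambda',H'\in\h$. The Jordan form of $\lambda+N$ in a representation determines the joint eigenvalues of $\lambda$ and $H$. So, for each $u\in\C$, the elements $\lambda+uH$ and $\lambda'+uH'$ have the same eigenvalues in every representation, and are therefore $W$-conjugate. Some element of $W$ serves for two values of $u$, so we may assume that $\lambda=\lambda'$ and $H=H'$. Finally, two $\mathfrak{sl}_2$-triples in the centralizer of $\lambda$ with the same neutral element are conjugate in this centralizer, by Mal'cev's theorem (see \cite[Chapter 3]{camnos}).
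\end{proof}

\begin{proposition}\label{higgs}
Let $\ell$ be a logarithm of $\varphi$, and assume that $\im f=\im\ell$. Then {\rm (M$_\varphi$)} implies {\rm (S$_f$)}.
\end{proposition}

\begin{proof}
Condition (M$_\varphi$) provides a homomorphism $\rho:\pi_1(\PP^1\setminus D)\rightarrow G$ with local monodromies in $\overline{C_k^\varphi}$. Take a minimal parabolic subgroup containing its image, and project to a Levi factor. The new homomorphism is a limit of conjugates of $\rho$, so its local monodromies lie in the same closures. Its image is irreducible in the Levi factor, and thus has reductive Zariski closure. Replacing $\rho$ by it, we may assume that the local system $V_\rho$ attached to any representation $V$ of $G$ is semisimple. The local monodromy at $z_k$ is conjugate to $s_k^\varphi\exp(N_k')$, with $N_k'$ in the closure of the $M_k$-orbit of $N_k$.

Every local eigenvalue of $V_\rho$ is equal to $\varphi(\gamma)$ for a unique $\gamma\in\Gamma$. We make $V_\rho$ a filtered local system by giving the corresponding generalized eigenspace the weight $\re f(\gamma)$. Since $f$ is a homomorphism, this rule respects morphisms, tensor products, and duals. For any irreducible summand of $V_\rho$, the product of all the local eigenvalues at all the points is $1$. As $\varphi$ is injective, the corresponding elements $\gamma$ have sum zero. Hence each irreducible summand is stable of degree zero.

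Theorem \ref{simpson} now gives a tensor functor $V\mapsto(E_V,\theta_V)$ to filtered regular Higgs bundles. Note that
\[\varphi(\gamma)=\exp(2\pi i\re\ell(\gamma)-2\pi\im f(\gamma))\,.\]
So the generalized eigenspace for $\varphi(\gamma)$ corresponds to the part of the Higgs residue with
\begin{equation}\label{table}
\mbox{weight }\;\alpha(\gamma):=-\re\ell(\gamma)\;\bmod\Z\qquad\mbox{and eigenvalue }\;-f(\gamma)/2\,.
\end{equation}

Next, we choose an extension of $E_V$ across each $z_k$. Let $t:=z-z_k$, and write $\theta_V=R_V\,dt/t$. The operator $R_V$ preserves each of the lattices $E_{V,\alpha}$ over $\C[[t]]$. By Hensel's lemma, these lattices have compatible decompositions
\[E_{V,\alpha}=\bigoplus_{\gamma\in\Gamma}E_{V,\alpha}^\gamma\,,\]
where the eigenvalues of $R_V$ on the summand indexed by $\gamma$ specialize to $-f(\gamma)/2$ at $t=0$. Since $f$ is injective, (\ref{table}) shows that the filtration of this summand jumps only at $\alpha(\gamma)+\Z$. We extend $E_V$ by the lattice
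\begin{equation}\label{lattice}
\bigoplus_{\gamma\in\Gamma}E^\gamma_{V,\alpha(\gamma)}\,.
\end{equation}
This choice is functorial in $V$. It is compatible with tensor products and duals, because the eigenvalues of $R_V$ add under tensor products and $\alpha:\Gamma\rightarrow\R$ is a homomorphism. The fiber of (\ref{lattice}) at $z_k$ is the associated graded space of the filtered bundle. Hence, by Theorem \ref{simpson}, the residue of $-2\theta_V$ on it has the same Jordan form as $\lambda_k^f+N_k'$ acting on $V$.

We have obtained a tensor functor from the representations of $G$ to vector bundles on $\PP^1$ with logarithmic Higgs fields. It is exact, as the source category is semisimple. By Tannaka duality, it comes from a $G$-bundle $E$ and a section $\theta$ of $\ad(E)\otimes\Omega^1(D)$. By Lemma \ref{jordan}, the residue of $-2\theta$ at $z_k$ is conjugate to $\lambda_k^f+N_k'\in\overline{O_k^f}$. Write
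\[-2\theta=\frac{\Theta\,dz}{(z-z_1)\cdots(z-z_n)}\,.\]
The section $\Theta$ of $\ad(E)$ is regular on $\C$ and has a pole of order at most $n-2$ at $\infty$. So (S$_f$) holds with $a:=\chi(\Theta)$, where $X_k$ is the expression of $\Theta$ in a trivialization of $E$ near $z_k$.
\end{proof}

The three propositions combine into the main result of the paper.

\begin{theorem}\label{main}
For every connected complex reductive group and every type, the following are equivalent:
\begin{enumerate}
\item $1\in\overline{C_1^\varphi}\cdots\overline{C_n^\varphi}$ for some injective $\varphi:\Gamma\rightarrow\C^\times$;
\item the same holds for every injective $\varphi$;
\item $0\in\overline{O_1^f}+\ldots+\overline{O_n^f}$ for some injective $f:\Gamma\rightarrow\C$;
\item the same holds for every injective $f$;
\item the interpolation problem {\rm (S$_f$)} is solvable for some, or equivalently for every, choice of an injective $f$ and of the points $z_k$.
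\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (A$_f$) implies (A$_{f'}$) when $\im f=\im f'$. Since $\Gamma$ is countable, there is a real $c>0$ with $cf(\Gamma)\cap\Z=\{0\}$. Then $\varphi:=\exp(2\pi icf)$ is injective, with logarithm $cf$. Propositions \ref{fuchs}, \ref{higgs}, and \ref{addspec}, together with scaling, give
\[(\mathrm{A}_f)\;\Rightarrow\;(\mathrm{A}_{cf})\;\Rightarrow\;(\mathrm{M}_\varphi)\;\Rightarrow\;(\mathrm{S}_{cf'})\;\Rightarrow\;(\mathrm{A}_{cf'})\;\Rightarrow\;(\mathrm{A}_{f'})\,.\]
Multiplying $f$ and $f'$ by $i$, we obtain the same implication when $\re f=\re f'$.

Now let $f$ and $f'$ be arbitrary, and choose an injective homomorphism $b:\Gamma\rightarrow\R$. All the terms of the sequence
\[f\,,\qquad b+i\im f\,,\qquad b+i\im f'\,,\qquad f'\]
are injective, and consecutive terms share their real or their imaginary part. This proves that (3) implies (4).

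Condition (4) implies (2) by Proposition \ref{fuchs}, and (2) clearly implies (1). Condition (1) implies (3) by Propositions \ref{higgs} and \ref{addspec}, with $f$ a logarithm of $\varphi$. The equivalence with (5) follows from Proposition \ref{addspec}.
\end{proof}

For semisimple classes, the Lie algebra can be eliminated from the criterion. Let $\overline{\cO}:=\bigcup_d\C[[t^{1/d}]]$ be the ring of Puiseux series without pole.

\begin{corollary}\label{weyl}
Assume that all $N_k=0$. Then $1\in C_1^\varphi\cdots C_n^\varphi$ if and only if there is $a\in\C[z]^r$ with $\deg a_j\le d_j(n-2)$ such that, for each $k$, the equation $\chi(x)=a(z_k+t)$ has a solution
\[x\in c_k\lambda_k^f+t\,\h(\overline{\cO})\,.\]
In particular, the answer depends only on the reflection group $W$ acting on $\h$ and on the vectors $\lambda_k^f$. It is therefore preserved by any isogeny between maximal tori of two reductive groups which intertwines their Weyl groups, for example, by such an isogeny between $G$ and its Langlands dual.
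\end{corollary}

\begin{proof}
Fix $k$, and put $\lambda:=c_k\lambda_k^f$, $M:=M_k$, and $\m:=\m_k$. We have to show that the condition at $z_k$ in (S$_f$) is equivalent to the one stated here.

Let $X\in\g(\cO)$ satisfy $X(0)=\lambda$. As $\ad\lambda$ is invertible on $\g/\m$, successive conjugations by elements $\exp(t^jY_j)$, with $j\ge1$ and $Y_j\in\g$, bring $X$ to the form $\lambda+tY$ with $Y\in\m(\cO)$. By finiteness, we have $\chi_M(Y)=\chi_M(\xi)$ for some $\xi\in\h(\overline{\cO})$. Since $\lambda$ is central in $\m$, it follows that $\chi(X)=\chi(\lambda+t\xi)$.

Conversely, let $x=\lambda+t\xi$ with $\xi\in\h(\overline{\cO})$ and $\chi(x)\in\cO^r$. Every Galois conjugate of $x$ over $F$ has the form $wx$ with $w\in W$. Setting $t=0$, we see that $w$ fixes $\lambda$, so it belongs to the Weyl group of $M$. The corresponding conjugate of $\xi$ is $w\xi$. Hence $\chi_M(\xi)$ has entries in $\cO$. Let $Y\in\m(\cO)$ be the value at $\chi_M(\xi)$ of the Kostant section for $M$. Then $X:=\lambda+tY$ satisfies $X(0)=\lambda$ and $\chi(X)=\chi(x)$.
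\end{proof}

\begin{corollary}\label{classical}
Let the numbers $u_{k,j}\in\C^\times$, for $1\le k\le n$ and $1\le j\le m$, generate a torsion-free group. Consider the semisimple classes with eigenvalues $u_{k,1}^{\pm1},\ldots,u_{k,m}^{\pm1}$ in $GL_{2m}$ and in $Sp_{2m}$, and the classes with these eigenvalues and an extra $1$ in $SO_{2m+1}$. If the product of the $n$ classes contains $1$ in one of the three groups, then it does in all of them. Thus all three problems are decided by the root criterion of {\rm \cite{cbipb}}.
\end{corollary}

\begin{proof}
For $GL_{2m}$, we encode $a$ by the polynomial
\[P(y,z)=y^{2m}+a_1(z)y^{2m-1}+\ldots+a_{2m}(z)\,,\qquad\deg a_j\le j(n-2)\,.\]
By the Newton polygon, the condition in Corollary \ref{weyl} says the following: whenever $\mu$ is an eigenvalue of $\lambda_k^f$ of multiplicity $e$, the curve $P=0$ has multiplicity at least $e$ at $(c_k\mu,z_k)$. For each of the other two groups, it says the same, with the additional requirement that $P$ is even in $y$. The multiplicity conditions are linear in $P$ and symmetric under $y\mapsto-y$. So, if $P$ satisfies them, then so does $(P(y,z)+P(-y,z))/2$.
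\end{proof}

\begin{remarks}
(1) Some hypothesis on roots of unity is necessary in Theorem \ref{main}. In $GL_2$, the unipotent matrices $u=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ are conjugate, and $(uv)^{-1}$ is conjugate to $-u$. So the multiplicative problem is solvable for the classes of $u,u,-u$. However, if $\exp(2\pi iA_k)$ lie in these three classes, then the trace of $A_1+A_2+A_3$ is an odd integer.

(2) Semisimple parts $s_k\in T$ are called {\em generic} if no product $w_1(s_1)\cdots w_n(s_n)$, with $w_k\in W$, lies in the derived group of a proper Levi subgroup. Let $G$ be simply connected of type $D_r$ with $r\ge4$, or of type $E$, so that the highest root is a fundamental weight. If no $s_k$ is regular, we can choose each $w_k(s_k)$ in the kernel of the highest root, and genericity fails. Theorem \ref{main} applies to all neat tuples of this kind.
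\end{remarks}

Our argument does not preserve irreducibility, because Lemma \ref{semis} and the modification at $q$ may both destroy it. The following refinement is not proved here.

\begin{conjecture}
Assume that the derived group of $G$ is simply connected. There are $g_k\in C_k^\varphi$ with product $1$ which lie in no common proper parabolic subgroup if and only if there are $A_k\in O_k^f$ with sum $0$ which lie in no common proper parabolic subalgebra.
\end{conjecture}

\begin{example}
Let $G$ be of type $G_2$, and take a neat triple of nontrivial semisimple classes. In suitable coordinates $(x_1,x_2)$ on $\h$, the invariants are $x_1x_2$ and $(x_1^6+x_2^6)/2$. So we look for polynomials $a_1$ and $a_2$ of degrees at most $2$ and $6$. The three values $a_1(z_k)$ are prescribed, and they determine $a_1$. If $\lambda_k^f$ is regular, then Corollary \ref{weyl} only prescribes, in addition, the value $a_2(z_k)$. Otherwise $\lambda_k^f$ lies on a single mirror, on which $x_1^3=\pm x_2^3\ne0$. In view of the identity
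\[(x_1^6+x_2^6)/2\mp(x_1x_2)^3=(x_1^3\mp x_2^3)^2/2\,,\]
the condition becomes
\[a_2\equiv\pm a_1^3\mod(z-z_k)^2\,.\]
Altogether, we have at most six Hermite interpolation conditions on a polynomial of degree at most $6$, and these can always be met. Hence the product of the three classes contains the identity.
\end{example}

\end{document}
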